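\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}

\title{Testing Triangle-Freeness in General Graphs:\\ Group Queries and High Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the query complexity of testing whether a graph with $n$ vertices and average degree $d$ is triangle-free, or whether a constant fraction of its edges must be deleted to make it so. For $d=\Theta(n)$, a constant number of queries suffices. For every $d\le n^{1-o(1)}$, Alon, Kaufman, Krivelevich and Ron (SIDMA 08) showed that $n^{1/3-o(1)}$ degree, neighbor and pair queries are necessary.

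We determine the complexity of the problem when the tester may also ask \emph{group queries}, that is, whether a given vertex has a neighbor in a given set. It is $\sqrt{n/d}+(nd)^{1/4}$, up to a factor of $n^{o(1)}$, for all $1\le d\le n^{1-o(1)}$. The lower bound of $(nd)^{1/4-o(1)}$ holds even if the tester may ask whether an arbitrary set of pairs contains an edge. For the standard queries we prove a lower bound of $n^{1-o(1)}/\sqrt d$ for $n^{2/3}\le d\le n^{1-o(1)}$. This raises the exponent just below linear degree from $1/3$ to $1/2$, and yields a bound of $n^{4/9-o(1)}$ at every degree up to $n^{1-o(1)}$. In the standard model a polynomial gap to the upper bound remains. Both results come from a recursive Ruzsa--Szemer\'edi graph that is relabeled independently inside every triangle of every level.
\end{abstract}

\section{Introduction}

Triangle-freeness is one of the basic test cases for sublinear graph algorithms. At both ends of the density spectrum, the cost of testing it is independent of the size of the graph. For bounded-degree graphs this is immediate~\cite{GR02}, and for dense graphs it follows from the triangle removal lemma~\cite{RS78,AFKS00}. The graphs in between behave very differently. Let $G$ have $n$ vertices, $m$ edges and average degree $d=2m/n\ge1$. Alon, Kaufman, Krivelevich and Ron (henceforth, AKKR)~\cite{AKKR08} proved that for $d\le n^{1-o(1)}$ every tester needs
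\[
\Omega\Big(\max\Big\{\sqrt{n/d},\ \min\{d,n/d\},\ n^{-o(1)}\min\{\sqrt d,\,n^{2/3}/d^{1/3}\}\Big\}\Big)
\]
queries, which is always at least $n^{1/3-o(1)}$. They also gave a tester that makes $\widetilde O(\min\{\sqrt{nd},\,n^{4/3}/d^{2/3}\})$ queries. Soon afterwards, Rast~\cite{Rast06} obtained the upper bound $O(\max\{(nd)^{4/9},n^{2/3}/d^{1/3}\})$, and Gugelmann~\cite{Gug06} the lower bound $\Omega(\min\{(nd)^{1/3},n/d\})$. See Levi~\cite{Levi21} for an account of the gaps between these bounds. The problem is defined as follows.

\bigskip
\noindent{\bf The Triangle-Freeness Testing (TFT) Problem.}
{\em We are given $n$, $m$, $\eps>0$ and query access to a simple graph $G$ with $n$ vertices and $m$ edges. The standard queries ask for (i) the degree of a vertex, (ii) the $i$-th neighbor of a vertex, and (iii) whether a pair of vertices is an edge. With probability at least $2/3$, accept if $G$ is triangle-free, and reject if $G$ is $\eps$-far, meaning that more than $\eps m$ edges must be deleted to make it triangle-free.}
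\bigskip

Ben-Eliezer, Kaufman, Krivelevich and Ron~\cite{BKKR13} proposed a stronger query type for testing general graphs. A \emph{group query} $(v,U)$ asks whether the vertex $v$ has a neighbor in the set $U$. Stronger still is an \emph{OR query}~\cite{ACK21}, which asks whether a given set of pairs contains an edge. OR queries include group queries, as well as the independent set and bipartite independent set queries of Beame et al.~\cite{BHRRS20}.

\subsection{Results}

In the introduction, $\eps$ is a sufficiently small constant. All our lower bounds apply to adaptive testers with two-sided error. The $o(1)$ terms below are specific functions of order $(\log n)^{-1/3}$; the precise statement is Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:group}
Let $1\le d\le n^{1-o(1)}$. With standard and group queries, TFT can be solved with one-sided error using
\[
O\big(\sqrt{n/d}+(nd)^{1/4}\big)
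\]
queries, and every tester needs $\Omega\big(\sqrt{n/d}+(nd)^{1/4}\,n^{-o(1)}\big)$ queries. The second term of the lower bound also holds for testers that use OR queries.
\end{theorem}

The upper bound is a direct adaptation of a communication protocol of Fischer, Gershtein and Oshman~\cite{FGO17}. Our contribution is the lower bound. At $d=n^{1-o(1)}$ it is $n^{1/2-o(1)}$, which already exceeds the AKKR bound of $n^{1/3-o(1)}$ for the much weaker standard queries. For those queries we can prove more.

\begin{theorem}\label{thm:standard}
With standard queries, TFT requires $n^{1-o(1)}/\sqrt d$ queries for $n^{2/3}\le d\le n^{1-o(1)}$. It requires $n^{4/9-o(1)}$ queries for every $1\le d\le n^{1-o(1)}$.
\end{theorem}

For example, at $d=n^{9/10}$ the exponent of the lower bound increases from $11/30$ to $11/20$, while that of the AKKR upper bound is $11/15$. Thus, unlike Theorem~\ref{thm:group}, Theorem~\ref{thm:standard} is not matched by a known tester. We do not determine the complexity in the standard model.

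\subsection{From one Behrend graph to many}

At high degrees, the hard instances of AKKR come from the construction of Behrend~\cite{Beh46} and Ruzsa--Szemer\'edi~\cite{RS78}. This gives a graph with $n^{2-o(1)}$ edges, each in exactly one triangle. About $n^{1/3}$ random vertices of such a graph span a triangle. To prove a larger bound, we must show that a tester may hold all three vertices of a triangle and still fail to notice it. Randomly permuting a fixed graph looks insufficient for this purpose. Each vertex then hides only $\log n$ bits, and a few pair queries may reveal them.

We give each vertex much more to hide. Start with a Behrend graph on $n^{o(1)}$ nodes, and split the vertices randomly among its nodes. Every triangle of the small graph defines a \emph{cell}, consisting of three large sets of vertices. Inside each cell we repeat the construction, with randomness that is independent of all other cells. A vertex belongs to many cells, and its position in one says nothing about its position in another cell of the same depth.

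A query follows one pair of vertices down this hierarchy, so it reveals positions along a single branch. After $R$ queries, the cells that hold a $1/R$ fraction of the vertices have only a logarithmic number of visitors each. At most $R$ of them are visited at all. From there on, three visitors stay together to the bottom with probability about $R/n$. This gives the threshold $R\approx\sqrt n$. OR queries do not help, because every pair not yet ruled out is an edge with probability $n^{-o(1)}$.

\subsection{Designing the sparser instances}

For Theorem~\ref{thm:standard}, we intersect the recursive graph with an independent random graph of density about $d/n$. A pair query now reveals something about the hierarchy only once in $n/d$ attempts. Since about $\sqrt d$ informative queries are needed, we expect a bound of $(n/d)\sqrt d$.

The difficulty lies in neighbor queries, which return an edge every time. The tester can afford far more than $\sqrt d$ neighbors of one vertex, so we cannot give away the branches of all these edges. However, they form a forest, and the tester learns about the forest only through the few other edges that it finds. We show that it is enough to reveal the branches of these other edges and of short paths above their endpoints. The remaining forest edges keep almost all their randomness.

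\subsection{The tester for group queries}

The tester of Theorem~\ref{thm:group} appears in Figure~\ref{fig:tester}. It selects vertices of low degree with probability proportional to their degrees, as in the edge sampler of Eden and Rosenbaum~\cite{ER18}. As in~\cite{FGO17}, it then looks for an edge among roughly $\sqrt{d_v}$ random neighbors of a selected vertex $v$, where $d_v$ is the degree of $v$.

\begin{figure}[htb]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
{\bf Group-tester}$(n,m,\eps)$
\begin{enumerate}
\item Set $\theta=4\sqrt{m/\eps}$.
\item Repeat $\lceil 16n\theta/(\eps m)\rceil$ times:
\begin{enumerate}
\item Query the degree of a uniformly random vertex $v$. If $d_v\le\theta$, select $v$ with probability $d_v/\theta$. If $v$ is not selected, go to the next iteration.
\item Put each neighbor of $v$ in a set $U$ independently with probability $\min\{1,8/\sqrt{\eps d_v}\}$.
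\item For each $u\in U$, ask the group query $(u,U\setminus\{u\})$. Reject if some answer is yes.
\end{enumerate}
\item Accept.
\end{enumerate}
\end{minipage}}
\caption{Testing triangle-freeness with group queries.}
\label{fig:tester}
\end{figure}

\subsection{Other related work}

Levi~\cite{Levi21} gave a tester whose complexity depends on the arboricity, with lower bounds that match it for a wide range of parameters when the arboricity is $O(\sqrt n)$. Levi and Meiri~\cite{LM26} consider tolerant testing of subgraph-freeness. The case study for group queries in~\cite{BKKR13} is $k$-colorability.

Bishnu, Ghosh and Mishra~\cite{BGM21} prove lower bounds for \emph{counting} triangles with OR queries. Both of their hard distributions contain many triangles, so these bounds do not apply to TFT. We share with them the observation that, in a dense graph, an OR query on many undecided pairs is uninformative.

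Placing a separate gadget in each triangle of a Ruzsa--Szemer\'edi graph is an idea that appears, for a different purpose, in work of Fox and Zhao~\cite{FZ22}. To handle two-sided error we use a variant of the standard doubling argument; see AKKR and, for a recent use, Fei~\cite{Fei26}.

\section{The main theorem}

Throughout, $n$ is sufficiently large and $K$ is the smallest odd integer that is at least $2^{(\log n)^{2/3}}$, where $\log$ is to base $2$. The notations $O^*(\cdot)$ and $\Omega^*(\cdot)$ hide a factor of $K^{O(1)}$, with an absolute constant in the exponent.

\begin{theorem}\label{thm:main}
There is a constant $c$ such that the following holds for $\eps\le10^{-6}$ and $n/2\le m\le n^2/K^c$.
\begin{enumerate}
\item Every tester for TFT that uses standard and OR queries makes $\Omega^*(m^{1/4})$ queries.
\item Every tester for TFT that uses only standard queries makes $\Omega^*\big(\min\{m^{2/5},\,n^{3/2}/m^{1/2}\}\big)$ queries.
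\end{enumerate}
\end{theorem}

The only external result we need is Behrend's theorem~\cite{Beh46}: the set $\{1,\dots,k\}$ has a subset of size $k\cdot2^{-O(\sqrt{\log k})}$ with no nontrivial three-term arithmetic progression. Taking $k=(K-1)/2$, we fix a set $S\subseteq\Z_K$ of size $M$ such that
\[
K\cdot 2^{-O(\sqrt{\log K})}\le M\le K/2,
\]
and such that $s+s'=2s''$ has no solution in $S$ modulo $K$ other than $s=s'=s''$.

Our constructions have $L$ levels, where $K^L\le n$, and so $L\le(\log n)^{1/3}$. We set
\[
\rho=(M/K)^L\qquad\text{and}\qquad t=\lceil10\ln n\rceil.
\]
Note that $1/\rho$, $2^L$ and $t^L$ are all $O^*(1)$.

\section{The recursive graph and conditions for hiding its triangles}\label{sec:cells}

Let $V=V_0\cup V_1\cup V_2$, where the three \emph{parts} are disjoint and have $N$ vertices each. A \emph{cross pair} is a pair of vertices from different parts. A \emph{line} is a pair $(x,\delta)\in\Z_K^2$, and $\delta$ is its \emph{slope}.

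\begin{definition}
A {\sf cell} of depth $j\le L$ is a sequence of $j$ lines. Its {\sf children} are its extensions by one line. A cell of depth $L$ is a {\sf leaf}. A cell is {\sf live} if all its slopes are in $S$.

The cell of depth $0$ contains all of $V$. Each vertex $v$ of a non-leaf cell $\tau$ has a {\sf label} $\ell_\tau(v)\in\Z_K$. If $v\in V_i$, then $v$ belongs to the child of $\tau$ given by $(x,\delta)$ if and only if $\ell_\tau(v)=x+i\delta$.
\end{definition}

The distribution of the labels will be specified later. Since $K$ is odd, any two of $x$, $x+\delta$ and $x+2\delta$ determine the line. Hence a cross pair $uv$ lies in exactly one cell of each depth. We denote its leaf by $\lambda(uv)$. Let $W$ be the graph on $V$ whose edges are the cross pairs with a live leaf.

\begin{claim}\label{clm:leaf}
The three edges of any triangle of $W$ have the same leaf.
\end{claim}
\begin{proof}
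Suppose that the three vertices lie in a common non-leaf cell, and let $y_0,y_1,y_2$ be their labels there. The slopes $y_1-y_0$, $y_2-y_1$ and $(y_2-y_0)/2$ are in $S$, and the first two add up to twice the third. So they are equal, and the three vertices lie in a common child. The claim follows by induction on the depth.
\end{proof}

We next turn a subgraph of $W$ into two graphs that are hard to tell apart.

\begin{definition}
Let $G\subseteq W$ and $b\in\{0,1\}$. Choose an independent uniform bit $\sigma_\lambda(v)$ for every leaf $\lambda$ and vertex $v$. The {\sf sign} of an edge $uv$ with leaf $\lambda$ is $\sigma_\lambda(u)\oplus\sigma_\lambda(v)\oplus b$. The graph $G^b$ has vertex set $V\times\{0,1\}$, and $(u,\alpha)$ is adjacent to $(v,\alpha')$ if $uv$ is an edge of $G$ with sign $\alpha\oplus\alpha'$.
\end{definition}

\begin{claim}\label{clm:lift}
The graph $G^1$ is triangle-free, and every triangle of $G$ lifts to two disjoint triangles of $G^0$. Suppose that signs of distinct edges are revealed adaptively. As long as the revealed edges contain no cycle within a leaf, each new sign is uniform and independent of $G$, the labels and the earlier signs, for either value of $b$.
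\end{claim}
\begin{proof}
By Claim~\ref{clm:leaf}, the signs of a triangle add up to $b$ modulo $2$. So it lifts to a $6$-cycle if $b=1$, and to two triangles if $b=0$. Every triangle of $G^b$ projects to a triangle of $G$. For the last statement, a new edge with leaf $\lambda$ joins two components of the edges revealed in $\lambda$. Flipping $\sigma_\lambda$ on one of these components flips the new sign and none of the earlier ones.
\end{proof}

\subsection{Conditions on a tracing process}

To \emph{trace} a cross pair, we start at the cell of depth $0$, read the labels of its two vertices one after the other, enter the child that contains them, and continue until we enter a leaf. Both vertices become \emph{visitors} of every cell entered. A cell is \emph{crowded} if it has at least three distinct visitors.

A \emph{tracing process} adaptively traces at most $R\ge1$ pairs, and may observe other random variables between traces. For $j\ge1$, let
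\[
h_j=2R\,(2/M)^{j-1}+2t.
\]
If a trace is about to give a cell of depth $j\ge1$ more than $h_j$ visitors, the process \emph{overflows} and halts. We use two conditions.

\begin{enumerate}
\item {\bf The budget condition:} $2R\le(M/2)^{L-1}$.
\item {\bf The label condition:} whenever a label in a cell of depth at least $1$ is read for the first time, each value has probability at most $1/M$, given the history of the process.
\end{enumerate}

\begin{lemma}\label{lem:trace}
Suppose that both conditions hold. Then the process overflows with probability at most $1/n$, no leaf has more than $h=2t+1$ visitors, and the expected number of crowded leaves is $O^*(R^2/M^L)$.
\end{lemma}
\begin{proof}
A cell of depth $1$ cannot overflow. Fix a cell $\tau$ of depth $j\ge1$ and a child $\tau'$. Let $X_k$ be the number of vertices in $\tau'$ among the first $k$ whose labels are read in $\tau$. By the label condition, and since $1+(e-1)/M\le e^{2/M}$, the sequence $\exp(X_k-2k/M)$ is a supermartingale. By the maximal inequality, with probability at least $1-e^{-t}$ we have $X_k\le 2k/M+t$ for all $k$. There are at most $2K^{2L}\le2n^2$ cells, so with probability at least $1-1/n$ this holds for all of them. In that case there is no overflow, because $2h_j/M+t\le h_{j+1}$.

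Let $j_0$ be the least integer with $2R(2/M)^{j_0-1}\le1$. Then $2\le j_0\le L$ by the budget condition, and $M^{j_0}\le 2^{L+1}M^2R=O^*(R)$ by minimality. Every cell of depth at least $j_0$ has at most $h$ visitors. At most $R$ cells of depth $j_0$ are crowded, since a trace enters only one of them.

Consider a non-leaf cell $\tau$ of depth at least $j_0$, and condition on the history up to the moment when it becomes crowded. Order its visitors by the time their labels are read. So far only the first two labels have been read, and they belong to a cross pair. A crowded child of $\tau$ contains three visitors of $\tau$ that are not all in one part. Such a triple lies in at most one child.

Fix positions $i_1<i_2<i_3\le h$. The visitors in these positions can lie in a common child in only two ways.
\begin{itemize}
\item The first two are in the same part and have equal labels. Then $i_2\ge3$, so this has probability at most $1/M$.
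\item The first two are in different parts, and the third falls into their unique common child. This also has probability at most $1/M$.
\end{itemize}
Hence the expected number of crowded children of $\tau$ is at most $2\binom h3/M\le h^3/M$. The parent of a crowded cell is crowded, so the expected number of crowded leaves is at most
\[
R\,(h^3/M)^{L-j_0}\le R\,h^{3L}M^{j_0}/M^L=O^*(R^2/M^L).\qedhere
\]
\end{proof}

\section{Satisfying the conditions for OR queries}\label{sec:or}

In this section $N=BK^L$ for an integer $B\ge4K$. In each cell and each part, the labeling is chosen uniformly among those that use every label equally often, with independent randomness. A cell of depth $j$ thus has $BK^{L-j}$ vertices in each part.

The graph $W$ is the edge-disjoint union of $(KM)^L$ copies of the complete tripartite graph with parts of size $B$, one for each live leaf. Each copy decomposes into triangles, by a Latin square. Therefore $W^0$ and $W^1$ are $2\rho N$-regular with $6(KM)^LB^2$ edges, $W^1$ is triangle-free, and the edges of $W^0$ decompose into triangles. We order their adjacency lists uniformly and independently at random.

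\begin{lemma}\label{lem:or}
There is a constant $c_1$ such that the following holds. For any algorithm making $Q\le M^{L/2}/K^{c_1}$ standard and OR queries, the probabilities of accepting $W^0$ and $W^1$ differ by at most $1/10+o(1)$.
\end{lemma}
\begin{proof}
Let $\eta=2^{-L}\rho/4$ and $R=\lceil10Q/\eta\rceil=O^*(Q)$. The budget condition holds if $c_1$ is large. We answer the queries by a tracing process. After tracing a pair to a live leaf, the process reveals its sign. It halts, without revealing the sign, as soon as a leaf becomes crowded. It also halts if it overflows or needs more than $R$ traces. By Claim~\ref{clm:lift}, all revealed signs are independent uniform bits. The process described below therefore has the same distribution for $b=0$ and $b=1$, and it suffices to bound the probability that it halts.

\medskip\noindent{\bf The labels.}
Consider a cell of depth $j<L$, and let $s=BK^{L-j}$. Given the history, the labels of one part are drawn without replacement from an urn that initially has $s/K$ copies of each value. By the budget condition and the absence of overflow, the cell has at most $K^{L-j}+2t\le 2K^{L-j}\le s/(2K)$ visitors. So each value of a new label has probability between $1/(2K)$ and $2/K\le1/M$. In particular, the label condition holds.

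\medskip\noindent{\bf The queries.}
Degree queries have a fixed answer, and pair queries are OR queries. Each OR or neighbor query is answered by a sequence of \emph{attempts}, and each attempt uses at most one trace.

Call a pair of vertices of $W^b$ \emph{decided} if its projection to $V$ is not a cross pair, or has been traced, or is placed in a non-live cell by the labels already read. We know whether a decided pair is an edge. Given an OR query on a set $P$, we answer yes if $P$ contains a decided edge, and no if it consists of decided non-edges. Otherwise we trace the projection of an undecided pair of $P$, and repeat.

Consider one such attempt. While both labels have already been read, the trace stays in live cells. If it reaches a cell in which the label of one vertex is unread, then the labels of that vertex are unread in all descendants of the cell. From then on, each slope is in $S$ with conditional probability at least $M/(2K)$. Finally, the sign is the required one with probability $1/2$. So the attempt finds an edge or halts the process with probability at least $(M/2K)^L/2\ge\eta$.

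Given a neighbor query at a vertex $x$ with a new index, we draw a uniformly random vertex above the other two parts, among those not yet placed in the list of $x$. We determine whether it is adjacent to $x$, tracing if necessary, and repeat until we find a neighbor. This produces the correct distribution. Since $Q\le\rho N$, an attempt finds a neighbor or halts the process with probability at least $(2\rho N-Q)/(4N)\ge\eta$.

\medskip\noindent{\bf Halting.}
The expected number of attempts is at most $Q/\eta$, so more than $R$ traces are needed with probability at most $1/10$. By Lemma~\ref{lem:trace}, an overflow or a crowded leaf occurs with probability at most $1/n+O^*(Q^2/M^L)$. This is $o(1)$ if $c_1$ is large.
\end{proof}

\section{Satisfying the conditions in a sparse subgraph}\label{sec:sparse}

In this section the labels $\ell_\tau(v)$ are independent and uniform. It is convenient to define them for every non-leaf cell $\tau$ and every vertex $v$, whether or not $v$ is in $\tau$. We are given integers $N$ and $D$ with
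\begin{equation}\label{eq:range}
\sqrt n\le N\le n\qquad\text{and}\qquad N^{2/3}\le D\le N/K^{c_2},
\end{equation}
where $c_2$ is a sufficiently large constant. Let $L$ be the largest integer with $K^L\le D^2/N$, and set
\[
g=\lfloor1/(100\rho)\rfloor,\qquad\Delta=gD,\qquad p=\Delta/N.
\]
Since $D^2/N\ge N^{1/3}$, we have $L\to\infty$ and $\rho\to0$. Hence $1/200\le g\rho\le1/100$. Since $g=O^*(1)$, we have $p\le1/100$. We will also use
\begin{equation}\label{eq:params}
M^L=\Omega^*(D^2/N)=\Omega^*(\sqrt D)\qquad\text{and}\qquad p/M^L=O^*(1/D).
\end{equation}

\subsection{The instances}

Between every two parts, choose $\Delta$ uniformly random perfect matchings, independent of each other and of the labels. Divide them into $D$ \emph{blocks} of $g$ matchings. An \emph{arc} is a pair in one of the matchings, together with the index of that matching. It is \emph{live} if the pair is an edge of $W$. A \emph{slot} consists of a vertex, one of the other two parts, and a block. Each slot has $g$ arcs, and each arc is in two slots.

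We \emph{keep} an arc if it is the only live arc in each of its two slots, and no other arc joins the same two vertices. Let $G\subseteq W$ be the graph of kept arcs. A slot is \emph{occupied} if it has a kept arc.

To make the degrees uninformative, we extend $G^b$ to a graph $H^b$. For each ordered pair of distinct parts $(V_i,V_{i'})$, identify $V_i$ with $\Z_N$ and add a new copy of $\Z_N\times\{0,1\}$, whose elements we call \emph{dummies}. With the slot $(v,V_{i'},k)$, where $1\le k\le D$, we associate the dummies $y_0=(v+k,0)$ and $y_1=(v+2k,1)$.
\begin{itemize}
\item If the slot is occupied, we join $y_0$ to $y_1$.
\item Otherwise, we join the vertex $(v,0)$ of $G^b$ to $y_0$, and the vertex $(v,1)$ to $y_1$.
\end{itemize}
Since $D<N/2$, each of these pairs determines its slot, and so $H^b$ is simple. Every vertex has exactly one edge for each slot associated with it, and we index adjacency lists by slots. The vertices of $G^b$ have degree $2D$, and the dummies have degree $D$. Thus $H^b$ has $18N$ vertices and $12ND$ edges.

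The neighbors of a dummy with second coordinate $\alpha$ are vertices of $V_i\times\{\alpha\}$ and dummies of the same copy with second coordinate $1-\alpha$. These form an independent set. Hence $H^1$ is triangle-free.

\begin{claim}\label{clm:far}
With probability at least $1/6000$, the graph $H^0$ has at least $ND/6000$ edge-disjoint triangles.
\end{claim}
\begin{proof}
Fix one vertex in each part and one matching between every two parts. These matchings form a triangle on the three vertices with probability $N^{-3}$. The vertices lie in a common live leaf with probability $\rho K^{-L}$. So the expected number of triangles of live arcs is
\[
\mu=\rho\Delta^3/K^L=\rho\Delta Nz,\qquad\text{where } z=\Delta^2/(NK^L)\ge1.
\]
Condition on one such triangle. A given arc of it has a parallel arc with probability at most $p$. Any other non-parallel arc in its slots leads to a vertex outside the triangle, and is live with probability $\rho$. So all three arcs are kept with probability at least $1-3(p+2g\rho)\ge0.9$.

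Under the same conditioning, a further triangle on one of the three arcs requires a new vertex in the same leaf, and two arcs from other matchings. The expected number of these is at most $3NK^{-L}(\Delta/N)^2=3z$.

Now select each triangle of $G$ independently with probability $1/(6z)$, and discard those that share an edge with another selected triangle. The expected number remaining is at least
\[
\frac{0.9\mu}{6z}-\frac{3\mu z}{36z^2}=\frac{\rho\Delta N}{15}\ge\frac{ND}{3000}.
\]
The number remaining is never more than $ND$, because $G$ has at most $3ND$ edges. So it is at least $ND/6000$ with probability at least $1/6000$. These triangles lift to $H^0$ by Claim~\ref{clm:lift}.
\end{proof}

The rest of the section is devoted to the following lemma.

\begin{lemma}\label{lem:sparse}
There is a constant $c_3$ such that the following holds. For any algorithm making $Q\le N/(K^{c_3}\sqrt D)$ standard queries, the probabilities of accepting $H^0$ and $H^1$ differ by $o(1)$.
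\end{lemma}

\subsection{Exploring the matchings}

We let the algorithm access the matchings directly, through two \emph{basic queries}. A \emph{lookup} returns the partner of a given vertex in a given matching. A \emph{list query} returns all arcs that join a given cross pair. A pair is \emph{discovered} when an arc joining it is first returned. The algorithm is then told whether the pair is live and, if so, its sign.

The kept arc of a slot, if there is one, can be found with $2g$ lookups and one list query. Any query to $H^b$ can be answered by examining at most one slot, possibly after one list query. It therefore suffices to consider algorithms that make $q=(2g+2)Q$ basic queries and never repeat one. Since $N/\sqrt D\le D$, we have $q=O^*(D/K^{c_3})$. In particular, $q\le\Delta/2$ if $c_3$ is large.

In the \emph{ideal execution}, the signs are replaced by independent uniform bits. By Claim~\ref{clm:lift}, it can be coupled with the real execution, for either $b$, so that they agree until the discovered pairs contain a cycle within a leaf. From now on we consider the ideal execution. We must show that such a cycle appears with probability $o(1)$.

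A vertex is \emph{seen} once it appears in a query or an answer. If a lookup at $a$ returns an unseen vertex $u$, we call $a$ the \emph{parent} of $u$ and call $e_u=au$ a \emph{tree edge}. The tree edges form a rooted forest, whose roots are the vertices that first appear in a query. All other discovered pairs are \emph{extra edges}. Only an extra edge can close a cycle.

Each query assigns \emph{weights} to undiscovered pairs. A list query assigns weight $2p$ to its pair. A lookup at $u$ assigns weight $2/N$ to $uv$, for each seen vertex $v$ in the target part. A query assigns total weight at most $2p$, since at most $2q\le\Delta$ vertices are seen. Over the whole execution, a fixed pair receives total weight at most $2p+2\Delta\cdot2/N=6p$.

\begin{claim}\label{clm:weight}
Given all the labels and the execution so far, the probability that the next query discovers $uv$ as an extra edge is at most the weight that it assigns to $uv$.
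\end{claim}
\begin{proof}
Under this conditioning, each matching is uniform subject to containing at most $q$ prescribed pairs and avoiding at most $q$ forbidden pairs. Take a consistent matching that contains the undiscovered pair $uv$. For at least $N-1-2q$ of its other pairs $u'v'$, replacing $uv,u'v'$ by $uv',u'v$ gives a consistent matching. The original matching and the pair $u'v'$ can be recovered from the result. Hence a given matching contains $uv$ with probability at most $1/(N-2q)\le2/N$. For a list query, take a union bound over the $\Delta$ matchings.
\end{proof}

Set
\[
r=\lceil pq\log n\rceil\qquad\text{and}\qquad R=r\,(3+2\lceil\log n\rceil).
\]
By Claim~\ref{clm:weight} and Markov's inequality, there are more than $r$ extra edges with probability at most $2/\log n$. Since $pq=O^*(QD/N)$ and $D=n^{\Omega(1)}$, we have
\begin{equation}\label{eq:R}
R=O^*(\sqrt D/K^{c_3}).
\end{equation}
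By~\eqref{eq:params}, the budget condition holds if $c_3$ is large.

\subsection{Tracing only a few edges}

We generate the labels along the forest. Each vertex $u$ gets independent uniform \emph{private} values $\xi_\tau(u)\in\Z_K$. The $k$-th tree edge to be created gets the $k$-th of a sequence of independent uniform \emph{slope vectors} in $\Z_K^L$. We write $\delta(e)$ for the slope vector of $e$.

Roots and unseen vertices use their private values as labels. Suppose that $u\in V_{i'}$ has parent $a\in V_i$. The labels of $a$ determine a unique leaf that contains $a$ and has slopes $\delta(e_u)$. For each $j<L$, if $\tau$ is the ancestor of this leaf of depth $j$, we set
\begin{equation}\label{eq:child}
\ell_\tau(u)=\ell_\tau(a)+(i'-i)\,\delta_{j+1}(e_u).
\end{equation}
In all other cells we set $\ell_\tau(u)=\xi_\tau(u)$. Since $i'-i$ is invertible modulo $K$, the labels of $u$ are uniform and independent of the past, as required. The edge $e_u$ is live if and only if $\delta(e_u)\in S^L$. We record that
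\begin{equation}\label{eq:slope}
\Pr\big[\delta_{j+1}(e)=x\ \big|\ \delta_1(e),\dots,\delta_j(e),\text{ whether $e$ is live}\big]\le1/M\quad\text{for all }x.
\end{equation}
For a live edge this is clear. For a non-live edge the probability is at most $(1/K)/(1-M/K)\le2/K\le1/M$.

\begin{definition}
The {\sf run} of a seen vertex $u$ is the longest path that ascends from $u$ in the forest and has all its edges in one cell of depth $1$. It begins with $e_u$, and is empty if $u$ is a root.
\end{definition}

We now define a tracing process that accompanies the algorithm. It observes everything the algorithm does. In addition, it observes the label of depth $0$ of every seen vertex, and so it knows all first slopes and all runs. When an extra edge $uv$ is discovered, it traces the untraced edges of the run of $u$ from the top down, does the same for $v$, and then traces $uv$. Only the liveness of $uv$, with a random sign, is passed to the algorithm. The process halts on an overflow, on the appearance of an $(r+1)$-st extra edge, or if it needs more than $R$ traces. Between queries, the following holds.
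\begin{equation}\label{eq:closure}
\text{If $e_u$ has been traced, then so has the whole run of $u$.}
\end{equation}

\begin{claim}[The label condition holds]\label{clm:fresh}
The process satisfies the label condition. Moreover, let $e$ be an untraced tree edge. Given the history, all private values and all other slope vectors, each value of $\delta(e)$ has probability at most $M^{1-L}$.
\end{claim}
\begin{proof}
By the order of the traces, whenever a pair $f\ne e_u$ that contains $u$ is traced, and $f$ lies in the same cell of depth $1$ as $e_u$, the edge $e_u$ has already been traced.

Suppose that $\ell_\tau(u)$ is first read during the trace of $f$, where $\tau$ has depth $j\ge1$. If $u$ is a root, this label is private. If $f\ne e_u$, then $e_u$ does not lie in $\tau$, since otherwise the label would have been read before. So the label is again the private value $\xi_\tau(u)$, which has not been exposed. If $f=e_u$, then none of the labels of $u$ of positive depth along this trace has been read before. Reading the label of the parent first, we see from~\eqref{eq:child} that reading $\ell_\tau(u)$ exposes exactly $\delta_{j+1}(e_u)$.

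Thus the history is generated by adaptively exposing private values, the liveness of tree edges, and successive coordinates of slope vectors. Its other ingredients, which are the coins, signs and matchings, are independent of these variables. The label condition follows from~\eqref{eq:slope}. For an untraced edge, only its liveness and its first slope have been exposed, so~\eqref{eq:slope} also gives the second statement.
\end{proof}

\begin{claim}\label{clm:runs}
The probability that the first $r$ extra edges require more than $R$ traces is at most $1/n$.
\end{claim}
\begin{proof}
Fix the coins of the algorithm, the random signs, the matchings, and whether the $k$-th slope vector is in $S^L$, for every $k$. The first slopes remain independent, and each takes any given value with probability at most $1/M$. Up to the $r$-th extra edge, the forest and the extra edges are now determined by at most $r$ bits, namely the liveness of the extra edges.

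Consider the runs of the at most $2r$ endpoints of these extra edges. Let $F$ be the set of edges that occur in one of these runs in a position other than the top. Each edge of $F$ has the same first slope as the edge above it, which was created earlier. The creation indices of the edges in $F$, and of the edges above them, are determined by the $r$ bits and the lengths of the runs. This leaves at most $2^rn^{2r}$ possibilities.

For a fixed possibility, the required equalities hold with probability at most $M^{-|F|}$, as we see by exposing the first slopes in order of creation. So the probability that $|F|\ge2r\lceil\log n\rceil$ is at most $2^rn^{2r}n^{-4r}\le1/n$. The number of traces is at most $|F|+2r+r$.
\end{proof}

\subsection{Closing a cycle within a leaf}

We first bound the number of leaves that two vertices can share.

\begin{claim}\label{clm:share}
Let $\gamma=2^L(1+Kt)=O^*(1)$. With probability at least $1-1/n$, every two distinct vertices lie in at most $\gamma$ common leaves.
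\end{claim}
\begin{proof}
A cross pair lies in one leaf. For two vertices in the same part, let $Z_j$ be the number of cells of depth $j$ that contain both. Such a cell has $K$ children containing both if their labels in it agree, and none otherwise. So, given $Z_j$, the variable $Z_{j+1}/K$ is binomial with mean $Z_j/K$. By the exponential moment bound used in Lemma~\ref{lem:trace}, $Z_{j+1}\le2Z_j+Kt$ except with probability $e^{-t}$. As $Z_0=1$, the claim follows by a union bound over all pairs and depths.
\end{proof}

Let $\mathcal E$ be the event of Claim~\ref{clm:share}. At a moment between queries, call an undiscovered cross pair $uv$ \emph{dangerous} if $u$ and $v$ are connected by a path of discovered pairs within $\lambda(uv)$. Call it \emph{visible} if $u$ and $v$ are visitors of a common crowded leaf. Visibility is determined by the history of the process.

\begin{claim}\label{clm:danger}
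Condition on the history of the process at a moment between queries, before it halts. If $uv$ is not visible, then the probability that $uv$ is dangerous and $\mathcal E$ holds is at most $2\gamma M^{1-L}$.
\end{claim}
\begin{proof}
We first show that if $uv$ is dangerous then, possibly after exchanging $u$ and $v$,
\begin{equation}\label{eq:witness}
\text{$e_u$ is untraced,}\qquad\text{$e_u$ is not in the run of $v$,}\qquad\text{and }v\in\lambda(e_u).
\end{equation}
Let $P$ be a path of discovered pairs from $u$ to $v$ within $\lambda(uv)$. It has at least three vertices. Since $uv$ is not visible, some edge of $P$ is untraced, and this must be a tree edge.

A path in a rooted forest is a union of two paths that ascend from its ends. So the tree edges of $P$ split into ascending paths, each starting at $u$, at $v$, or at an endpoint of an extra edge. Each of them is contained in the run of its starting vertex. The runs of endpoints of extra edges have been traced. Hence we may assume that an untraced edge lies on the ascending path from $u$. Then $e_u\in P$, and $e_u$ is untraced by~\eqref{eq:closure}. If $e_u$ is not in the run of $v$, we have~\eqref{eq:witness}.

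Otherwise, $u$ is a proper ancestor of $v$, and the run of $v$ lies in the same cell of depth $1$ as $P$. Consider the edge of $P$ at $v$. It is not an extra edge, since the run of $v$ would then have been traced. Nor does it join $v$ to a child of $v$. Such an edge would lie on an ascending path that starts strictly below $v$, and hence at an endpoint of an extra edge. The run of that endpoint would contain the untraced edge $e_u$. So the edge of $P$ at $v$ is $e_v$. It is untraced by~\eqref{eq:closure}, and it is not in the run of $u$. This gives~\eqref{eq:witness} with $u$ and $v$ exchanged.

We now bound the probability of~\eqref{eq:witness}. Its first two requirements are determined by the history, so assume that they hold. Let $a$ be the parent of $u$. Then $a\ne v$, because $uv$ is undiscovered. By induction using~\eqref{eq:child}, the labels of a vertex are determined by the labels of depth $0$, the private values, and the slope vectors in its run. Hence, after we condition further on all private values and all slope vectors other than $\delta(e_u)$, the labels of both $a$ and $v$ are fixed.

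If $a$ and $v$ share more than $\gamma$ leaves, then $\mathcal E$ fails. Otherwise, at most $\gamma$ values of $\delta(e_u)$ give $v\in\lambda(e_u)$. By Claim~\ref{clm:fresh}, they have total probability at most $\gamma M^{1-L}$. Adding the same bound for the exchanged case completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Both conditions of Lemma~\ref{lem:trace} hold. By that lemma, Claim~\ref{clm:runs} and the choice of $r$, the process halts with probability $o(1)$. By Claim~\ref{clm:share}, $\mathcal E$ fails with probability $o(1)$.

A cycle within a leaf is closed only when a dangerous pair is discovered as an extra edge. By Claim~\ref{clm:weight}, the probability that this happens before the process halts, with $\mathcal E$ holding, is at most the expectation, restricted to $\mathcal E$, of the total weight assigned to dangerous pairs before halting.

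The weights assigned by a query are determined by the history, and add up to at most $2p$. So by Claim~\ref{clm:danger}, pairs that are not visible contribute at most $q\cdot2p\cdot2\gamma M^{1-L}$. Each crowded leaf makes at most $h^2$ pairs visible, and each pair receives total weight at most $6p$. So by Lemma~\ref{lem:trace}, visible pairs contribute $O^*(pR^2/M^L)$. By~\eqref{eq:params} and~\eqref{eq:R}, the sum is
\[
O^*\!\left(\frac{p\,(q+R^2)}{M^L}\right)=O^*\!\left(\frac{q+R^2}{D}\right)=O^*(K^{-c_3}).
\]
This is $o(1)$ if $c_3$ is large.
\end{proof}

\section{Completing the lower bounds}

It remains to fit the instances to given values of $n$ and $m$. Each instance below has at most $n/2$ vertices and between $m/4$ and $m$ edges. On the remaining vertices we place a fixed bipartite graph that brings the number of edges to exactly $m$. This is possible since $m=o(n^2)$. The added graph is the same for $b=0$ and $b=1$, so it is of no use to the tester.

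\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the first item, let $L$ be the largest integer with $6(KM)^L(4K)^2\le m$, and let $B$ be the largest integer with $6(KM)^LB^2\le m$. Then $B\ge4K$, and the graphs of Section~\ref{sec:or} have between $m/4$ and $m$ edges. They have $6BK^L\le6\sqrt{m/\rho}$ vertices, which is at most $n/2$ if $c$ is large. The padded graph $W^0$ has at least $m/12$ edge-disjoint triangles, so it is $\eps$-far. The padded graph $W^1$ is triangle-free. The acceptance probabilities of a tester differ by at least $1/3$, so by Lemma~\ref{lem:or} it makes $\Omega^*(M^{L/2})$ queries. This is $\Omega^*(m^{1/4})$, because $M^{2L}=\rho(KM)^L=\Omega^*(m)$.

For the second item, set
\[
N=\min\big\{\lfloor n/36\rfloor,\ \lfloor(m/24)^{3/5}\rfloor\big\}\qquad\text{and}\qquad D=\lfloor m/(12N)\rfloor.
\]
Then $D\ge m/(24N)\ge N^{2/3}$ and $N/D=\Omega(\min\{n^2/m,\,m^{1/5}\})$. So~\eqref{eq:range} holds if $c$ is large. The graphs $H^b$ have at most $n/2$ vertices and between $m/2$ and $m$ edges. By Claim~\ref{clm:far}, with probability at least $1/6000$ the padded graph $H^0$ has at least $m/144000$ edge-disjoint triangles, and is then $\eps$-far.

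Repeat the tester a constant number of times and take the majority, so that it errs with probability at most $10^{-5}$. It then rejects $H^1$ with probability at most $10^{-5}$, and $H^0$ with probability at least $10^{-4}$. By Lemma~\ref{lem:sparse}, the number of its queries is
\[
\Omega^*(N/\sqrt D)=\Omega^*(N^{3/2}/\sqrt m)=\Omega^*\big(\min\{m^{2/5},\,n^{3/2}/m^{1/2}\}\big).\qedhere
\]
\end{proof}

We also need the $\Omega(\sqrt{n/d})$ bound of AKKR, whose hitting argument extends to group queries.

\begin{claim}\label{clm:hit}
In the setting of Theorem~\ref{thm:main}, every tester that uses standard and group queries makes $\Omega(n/\sqrt m)$ queries.
\end{claim}
\begin{proof}
Take two graphs with $m$ edges and $O(\sqrt m)$ vertices, one bipartite and one $\eps$-far. For the second, use a complete tripartite graph with parts of size $\lfloor\sqrt{m/3}\rfloor$, together with a bipartite remainder. Place either graph on a random set of vertices, and leave all other vertices isolated. A query is answered as in the empty graph unless its vertex argument (the first one, for a pair query) is in this set. Along the execution on the empty graph, each query has probability $O(\sqrt m/n)$ of having this property.
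\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
The second item of Theorem~\ref{thm:main} gives $n^{-o(1)}\min\{(nd)^{2/5},n/\sqrt d\}$. The minimum equals $n/\sqrt d$ for $d\ge n^{2/3}$, and is at least $n^{4/9}$ for $d\ge n^{1/9}$. For $d\le n^{1/9}$, Claim~\ref{clm:hit} gives $\Omega(n^{4/9})$.
\end{proof}

\section{The matching upper bound for group queries}

The lower bounds of Theorem~\ref{thm:group} are Claim~\ref{clm:hit} and the first item of Theorem~\ref{thm:main}. The following theorem supplies the upper bound.

\begin{theorem}
For every $0<\eps<1$, TFT can be solved with one-sided error using $O(\eps^{-3/2}\,n/\sqrt m+\eps^{-7/4}\,m^{1/4})$ degree, neighbor and group queries.
\end{theorem}
\begin{proof}
We analyze {\bf Group-tester} (Figure~\ref{fig:tester}). It rejects only if two neighbors of a vertex are adjacent, so it accepts every triangle-free graph.

Suppose that $G$ is $\eps$-far, and fix a maximal family of edge-disjoint triangles. It has more than $\eps m/3$ members. At most $2m/\theta$ vertices have degree above $\theta$, and they span at most $(2m/\theta)^2/6=\eps m/24$ members of the family. Let $f_v$ be the number of members that contain $v$. It follows that $\sum_{v:\,d_v\le\theta}f_v\ge\eps m/4$.

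Call $v$ \emph{good} if $1\le d_v\le\theta$ and $f_v\ge\eps d_v/16$. The other vertices contribute at most $\eps m/8$ to the last sum. Since $d_v\ge2f_v$, the degrees of the good vertices add up to at least $\eps m/4$. So an iteration selects a good vertex with probability at least $\eps m/(4n\theta)$.

The members of the family at a good vertex $v$ give $f_v$ disjoint pairs of adjacent neighbors. Either $U$ is the whole neighborhood, or it contains none of these pairs with probability at most $\exp(-64f_v/(\eps d_v))\le e^{-4}$. Hence the tester accepts with probability at most $\exp(-4(1-e^{-4}))<1/10$.

There are $O(\eps^{-3/2}n/\sqrt m)$ iterations, and each selects a vertex with probability at most $2m/(n\theta)$. So $O(1/\eps)$ vertices are selected in expectation. Each costs $2|U|$ queries, which is $O(\sqrt{\theta/\eps})=O(\eps^{-3/4}m^{1/4})$ in expectation. We stop and accept if the number of queries exceeds ten times the resulting bound on its expectation. This adds at most $1/10$ to the error probability.
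\end{proof}

\end{document}
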